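\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Ext}{\wedge^{\bullet}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}

\begin{document}
\title{A short proof of the reduction formula for pure spinors.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T. Drummond showed that the pure spinor of a reduced Dirac structure is given by a fibre integral. We give a short proof of his theorem which covers the transversal and non-transversal cases at once and does not perturb the Dirac structure.
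\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction.}

Let a compact, connected Lie group $G$ act on an exact Courant algebroid $E$ over $M$, and let $j:N\to M$ be an invariant submanifold on which the action is free, with quotient map $q:N\to M_{red}$. The reduction procedure of H. Bursztyn, G. Cavalcanti and M. Gualtieri \cite{bcg} uses an isotropic subbundle $K\subset E|_N$ to turn an invariant Dirac structure $L\subset E$ into a Dirac structure $L_{red}$ on $M_{red}$, provided $L|_N\cap K$ has constant rank. The main theorem of T. Drummond's paper \cite[Theorem 3.15]{drummond} says that an invariant pure spinor $\varphi$ for $L$ yields the pure spinor
\begin{equation}\label{intro_eq}
\varphi_{red}=q_*\big(e^B\wedge j^*\Pi_\nabla(\frakd)\varphi\big)
\end{equation}
for $L_{red}$. Here $B$ is a 2-form built from a connection on $N$, $q_*$ is integration along the fibres, and $\Pi_\nabla(\frakd)$ is Clifford multiplication by a volume element of a certain isotropic complement $D$ to $(L|_N\cap K)^\perp$. The difficult part is to show that $\varphi_{red}$ vanishes nowhere. The factor $\frakd$ is essential for this: without it, the integral is zero wherever $L$ meets $K$ non-trivially, as happens in symplectic reduction.

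The proof in \cite{drummond} has two stages. The transversal case $L|_N\cap K=0$ is settled by writing $L_{red}$ as the forward image of a backward image. This stage uses the normal form of pure spinors, a criterion for the non-vanishing of pull-backs, and a passage to covariant spinors and back. For the general case, $L$ is replaced by the Lagrangian subbundle $L|_N\cap D^\perp+D$. This is shown to be transversal to $K$ and to have the same reduction as $L$, and its pure spinor is found by induction over a basis of $D$.

Our proof uses none of these steps. At each point, $q_*\circ e^B\circ j^*$ is given by a non-zero linear map $R$ which intertwines the Clifford actions of $K^\perp$. We take a \emph{shortest} product $w_1\cdots w_m$ of elements of $E$ such that $R(w_1\cdots w_m\varphi)\neq0$. For products of this length, the correction terms in the Clifford relations are killed by $R$. It follows in a few lines that $m=\dim(L\cap K)$, that the $w_i$ may be any basis of any complement to $(L\cap K)^\perp$, and that the resulting spinor is annihilated by $L_{red}$ (Proposition \ref{linear}). This proves \eqref{intro_eq} for every invariant complement $D$, isotropic or not, together with the vanishing criterion of \cite[Theorem 3.6]{drummond} (see Theorem \ref{main}).

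Several ingredients have precedents. When $K$ is Lagrangian, Proposition \ref{linear} is the classical theorem of \'E. Cartan and C. Chevalley which recovers the intersection of two null spaces from the first non-vanishing bilinear form in their pure spinors \cite[Chapter III]{chevalley}; the proposition should be seen as its extension to isotropic $K$. The filtration of spinors by the length of Clifford products applied to $\varphi$ is standard \cite{gualtieri}. The intertwining property of $e^B\circ j^*$ appears in \cite[\S 1.6]{abm}, and its analogue for T-duality in \cite{cg}. For a one-dimensional $K$, the fact that reduction sends a pure spinor to a pure spinor or to zero can be found in \cite{cdest}. Recently, T. De Fraja, V. Marotta and R. Szabo \cite{dms} placed the reduction of \cite{drummond} in a framework of Clifford relations, and observed that a change of spinor module can take the place of the perturbation. Our argument changes neither $L$ nor the module.

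Sections 1 and 2 contain the definitions needed to state the theorem. The proof is in Section 3 and relies on no result of \cite{drummond}. In Section 4 we read off the reduced pure spinor line bundle and its Chern class.

\paragraph{NOTATION.}
We write $j^*$ and $q^*$ also for the pull-backs at a single point, and $\T M=TM\oplus T^*M$. Everything below holds verbatim for complex Dirac structures, after complexifying all bundles.

\section{Preliminaries.}

\subsection{Courant algebroids.}
Let $E$ be an exact Courant algebroid over $M$ with anchor $p$ (see \cite{bcg}). An isotropic splitting $\nabla:TM\to E$ gives an isomorphism $\nabla+p^*:\T M\to E$, under which the bilinear form becomes
$$
\langle X+\zeta,X'+\zeta'\rangle=\zeta(X')+\zeta'(X).
$$
Once $\nabla$ is chosen, we identify $E$ with $\T M$ in this way. A \emph{Dirac structure} is a subbundle $L=L^\perp$ whose sections are closed under the bracket. The bracket plays no role in our arguments.

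\subsection{Pure spinors.}
An element $w=X+\zeta\in E_x$ acts on $\alpha\in\Ext T_x^*M$ by
$$
w\,\alpha=\Pi_\nabla(w)\alpha=i_X\alpha+\zeta\wedge\alpha .
$$
These operators satisfy the Clifford relations
\begin{equation}\label{ccr}
ww'+w'w=\langle w,w'\rangle ,
\end{equation}
so $\Ext T_x^*M$ is a module over the Clifford algebra $Cl(E_x)$. \emph{Every non-zero form $\varphi$ generates this module.} Indeed, if $k$ is the highest degree occurring in $\varphi$, then some $i_{X_k}\cdots i_{X_1}\varphi$ is a non-zero scalar, and exterior multiplication by covectors does the rest.

We let $\Pi_\nabla(w_1\wedge\dots\wedge w_s)$ be the antisymmetrized product
$$
\frac1{s!}\sum_{\pi}\mathrm{sgn}(\pi)\,w_{\pi(1)}\cdots w_{\pi(s)}.
$$
If the $w_i$ span an isotropic subspace, this is just $w_1\cdots w_s$.

For a Lagrangian subbundle $L$, let $U_\nabla(L)\subset\Ext T^*M$ consist of the forms annihilated by $L$. It is a line bundle \cite{chevalley}, and its non-zero elements are the \emph{pure spinors} of $L$.

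\section{Generalized Reduction.}

\subsection{Isotropic lifted actions.}
Let $G$ be a compact, connected Lie group acting on $M$, with generating vector fields $u_M$, $u\in\frakg$. Fix an isotropic lifted action of $G$ on $E$ in the sense of \cite{bcg,drummond}, and an invariant isotropic splitting $\nabla$. In this splitting, $G$ acts on $E=\T M$ by the natural lift of its action on $M$, so $\Pi_\nabla$ is equivariant. The action is generated by sections
$$
\chi(u)=u_M+\xi(u),
$$
where $\xi:\frakg\to\Omega^1(M)$ is an equivariant linear map with $\xi(u)(u_M)=0$. We need nothing else about lifted actions.

Let $j:N\to M$ be an invariant submanifold on which $G$ acts freely, let $q:N\to M_{red}=N/G$ be the quotient map, and choose a connection $\theta\in\Omega^1(N,\frakg)$. For $X,Y\in T_xN$, put
\begin{equation}\label{B_def}
B(X,Y)=\xi(\theta X)(Y)-\xi(\theta Y)\big(X-(\theta X)_N\big).
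\end{equation}
This is the form used in \cite{drummond}, where it is attributed to Y. Lin and S. Tolman. It is skew because $\xi(u)(u_M)=0$, and invariant because $\xi$ and $\theta$ are equivariant. Taking $X=u_N$ gives
\begin{equation}\label{B_prop}
i_{u_N}B=j^*\xi(u).
\end{equation}

\subsection{Reduction of Dirac structures.}
The spaces
$$
K_x=\{\chi(u)(x)\,|\,u\in\frakg\}+\Ann(T_xN),\qquad x\in N,
$$
form an invariant isotropic subbundle of $E|_N$. For an invariant Dirac structure $L$, one sets
$$
E_{red}=\left.\frac{K^\perp}{K}\right/G,\qquad
L_{red}=\left.\frac{L|_N\cap K^\perp+K}{K}\right/G .
$$
By \cite{bcg}, $E_{red}$ is an exact Courant algebroid over $M_{red}$, and $L_{red}$ is a Dirac structure if $L|_N\cap K$ has constant rank. Without this hypothesis we regard $L_{red}$, and its pure spinor lines, fibre by fibre.

\begin{lem}\label{bar}
An element $w=X+\zeta\in E_x$ lies in $K_x^\perp$ if and only if $X\in T_xN$ and
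\begin{equation}\label{eta}
j^*\zeta-i_XB=q^*\eta
\end{equation}
for some $\eta\in T^*_{q(x)}M_{red}$. The map $w\mapsto\overline w=dq(X)+\eta$ induces an isometry $E_{red}\cong\T M_{red}$.
\end{lem}

\begin{proof}
Orthogonality to $\Ann(T_xN)$ means $X\in T_xN$. In that case \eqref{B_prop} gives $\langle w,\chi(u)\rangle=(j^*\zeta-i_XB)(u_N)$, which proves the first claim. The map $w\mapsto\overline w$ is onto because $dq$ and $j^*$ are, it is $G$-invariant because $B$ is, and it preserves the pairing because $\zeta(X)=\eta(dq(X))$. Finally, $\overline w=0$ means that $X=u_N(x)$ and $j^*\zeta=j^*\xi(u)$ for some $u$, that is, $w\in K_x$.
\end{proof}

The inverse isometry is $\nabla_{red}+p_{red}^*$, where
$$
\nabla_{red}\,dq(X)=[\nabla X+p^*i_XB+K],\qquad p_{red}^*\eta=[p^*q^*\eta+K],
$$
and covectors on $N$ are extended arbitrarily to $TM|_N$. These are the splitting and the dual anchor of $E_{red}$ used in \cite{drummond}. Hence the fibre of $U_{\nabla_{red}}(L_{red})$ at $q(x)$ is
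\begin{equation}\label{U_red}
\{\beta\in\Ext T^*_{q(x)}M_{red}\;|\;\overline l\,\beta=0\ \text{ for all } l\in L_x\cap K_x^\perp\}.
\end{equation}

\section{Reduction via pure spinors.}

\subsection{Linear algebra.}
In this subsection only, $E$ is a finite-dimensional vector space over $\R$ or $\C$ with a non-degenerate symmetric bilinear form, $K\subset E$ is isotropic and $L\subset E$ is Lagrangian. We write $\overline w$ for the class of $w\in K^\perp$ in $K^\perp/K$.

\begin{prop}\label{linear}
Let $S$ be a $Cl(E)$-module generated by an element $\varphi$ with $L\varphi=0$. Let $S'$ be a $Cl(K^\perp/K)$-module and $R:S\to S'$ a non-zero linear map such that
\begin{equation}\label{intertwine}
R(w\,\alpha)=\overline w\,R(\alpha),\qquad w\in K^\perp,\ \alpha\in S.
\end{equation}
Put $s=\dim(L\cap K)$ and $\sigma_n(w_1,\dots,w_n)=R(w_1\cdots w_n\varphi)$ for $w_i\in E$, with $\sigma_0=R(\varphi)$. Then
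\begin{itemize}
\item[(a)] $\sigma_n=0$ for $n<s$;
\item[(b)] $\sigma_s$ descends to a non-zero alternating form on the $s$-dimensional space $E/(L\cap K)^\perp$, and so is non-zero on every basis of that space;
\item[(c)] $\overline l\,\sigma_s=0$ for all $l\in L\cap K^\perp$.
\end{itemize}
\end{prop}

\begin{proof}
As $\varphi$ generates $S$ and $R\neq0$, there is a least $m\geq 0$ with $\sigma_m\neq0$. We prove (b) and (c) for $\sigma_m$ and show that $m=s$.

By \eqref{ccr}, exchanging two adjacent arguments of $\sigma_m$ changes its sign, up to a value of $\sigma_{m-2}=0$. So $\sigma_m$ is alternating. It vanishes when its last argument lies in $L$. It also vanishes when its first argument $w$ lies in $K^\perp$, since $\sigma_m(w,\dots)=\overline w\,\sigma_{m-1}(\dots)=0$. Thus it descends to the quotient of $E$ by $L+K^\perp=(L\cap K)^\perp$, and in particular $m\leq s$.

For $l\in L\cap K^\perp$, apply \eqref{intertwine} and move $l$ to the right until it kills $\varphi$:
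\begin{equation}\label{move}
\overline l\,\sigma_n(w_1,\dots,w_n)=\sum_{i=1}^n(-1)^{i-1}\langle l,w_i\rangle\,\sigma_{n-1}(w_1,\dots,\widehat{w_i},\dots,w_n).
\end{equation}
For $n=m$ this says $\overline l\,\sigma_m=0$.

Suppose $m<s$. Given any $w_1,\dots,w_m$, there is then a non-zero $l\in L\cap K$ orthogonal to all of them. Choose $w_0\in E$ with $\langle l,w_0\rangle=1$. Since $\overline l=0$, formula \eqref{move} applied to $w_0,\dots,w_m$ reads $0=\sigma_m(w_1,\dots,w_m)$. This contradicts $\sigma_m\neq0$.
\end{proof}

\subsection{Push-forward.}
We return to the setting of Section 2. Fix a basis $u^1,\dots,u^r$ of $\frakg$ and orient the fibres of $q$ by $u^1_N,\dots,u^r_N$. The push-forward of $\alpha\in\Omega^{k+r}(N)$ is
$$
(q_*\alpha)_y(Y_1,\dots,Y_k)=\int_{q^{-1}(y)}\alpha(\widetilde Y_1,\dots,\widetilde Y_k,\,\cdot\,),
$$
where $\widetilde Y_i$ is the horizontal lift of $Y_i$. Its pointwise counterpart is the non-zero map $C_x:\Ext T_x^*N\to\Ext T^*_{q(x)}M_{red}$ given by
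$$
(C_x\alpha)(dq(X_1),\dots,dq(X_k))=\alpha(X_1,\dots,X_k,u^1_N,\dots,u^r_N).
$$
This is well defined because the $u^i_N$ span $\ker dq$. Both maps are zero in degrees below $r$. Set
$$
R_x:\Ext T_x^*M\longrightarrow\Ext T^*_{q(x)}M_{red},\qquad R_x(\alpha)=C_x(e^B\wedge j^*\alpha).
$$

\begin{lem}\label{push}
The map $R_x$ is non-zero and satisfies \eqref{intertwine}. There is a constant $c>0$ such that every invariant section $\alpha$ of $\Ext T^*M$ along the orbit of $x\in N$ satisfies
\begin{equation}\label{pointwise}
q_*(e^B\wedge j^*\alpha)|_{q(x)}=c\,R_x(\alpha_x).
\end{equation}
\end{lem}

\begin{proof}
We have $R_x\neq0$ because $j^*$ is onto, $e^B$ is invertible and $C_x\neq 0$. For $w=X+\zeta\in K_x^\perp$ and $\eta$ as in \eqref{eta},
$$
e^B\wedge j^*(w\,\alpha)=e^B\wedge(i_X+j^*\zeta\wedge{})\,j^*\alpha=(i_X+q^*\eta\wedge{})(e^B\wedge j^*\alpha).
$$
By its definition, $C_x$ takes $i_X$ to $i_{dq(X)}$. It takes $q^*\eta\wedge{}$ to $\eta\wedge{}$ because $q^*\eta$ kills the $u^i_N$. This gives \eqref{intertwine}.

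If $\alpha$ is invariant, so is $e^B\wedge j^*\alpha$. The integrand defining its push-forward is then an invariant top-degree form on the orbit, that is, a left-invariant form on $G$. Its integral is its value on $u^1_N(x),\dots,u^r_N(x)$ times the Haar volume $c$ of $G$ determined by $u^1,\dots,u^r$. This is \eqref{pointwise}.
\end{proof}

\subsection{Main Theorem.}

\begin{thm}\label{main}
Let $L\subset E$ be an invariant Dirac structure, and let $\varphi$ be a nowhere-zero invariant section of $U_\nabla(L)|_N$ over an invariant open set $\V\subset N$.
\begin{itemize}
\item[(1)] Suppose that $L|_N\cap K$ has constant rank. Let $D\subset E|_N$ be any invariant complement to $(L|_N\cap K)^\perp$, and let $\frakd$ be a nowhere-zero invariant section of $\det(D)$ over $\V$. Then
$$
\varphi_{red}=q_*\big(e^B\wedge j^*\Pi_\nabla(\frakd)\varphi\big)
$$
is a nowhere-zero section of $U_{\nabla_{red}}(L_{red})$ over $\V/G$.
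\item[(2)] With no hypothesis on the rank, $q_*(e^B\wedge j^*\varphi)$ takes values in $U_{\nabla_{red}}(L_{red})$, and it vanishes at $q(x)$ if and only if $L_x\cap K_x\neq0$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $x\in\V$. By \S 1.2 and Lemma \ref{push}, Proposition \ref{linear} applies to $R_x$ and $\varphi_x$.

For (1), write $\frakd_x=d_1\wedge\dots\wedge d_s$, where the $d_i$ form a basis of $D_x$. The smooth section $\Pi_\nabla(\frakd)\varphi$ is invariant and $\sigma_s$ is alternating, so \eqref{pointwise} gives
$$
\varphi_{red}|_{q(x)}=c\,\sigma_s(d_1,\dots,d_s).
$$
This is non-zero by (b), and it belongs to \eqref{U_red} by (c).

For (2), the value at $q(x)$ is $c\,\sigma_0$. If $L_x\cap K_x\neq0$, it is zero by (a). Otherwise it is a non-zero element of \eqref{U_red}, by (b) and (c).
\end{proof}

\begin{rem}
Theorem 3.15 of \cite{drummond} is part (1) for the particular isotropic complements $D$ constructed there, and Theorem 3.6 of \cite{drummond} is part (2). Since isotropy is no longer required, one may simply take for $D$ the orthogonal complement of $(L|_N\cap K)^\perp$ in an invariant positive-definite metric on $E|_N$.
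\end{rem}

\section{Applications.}

\subsection{The reduced line bundle.}
The pairing identifies $E|_N/(L|_N\cap K)^\perp$ with $(L|_N\cap K)^*$. By Proposition \ref{linear}(b), $\varphi_{red}$ depends on $D$ and $\frakd$ only through the image of $\frakd$ in $\det(L|_N\cap K)^*$. This gives a form of the theorem that involves no complement and no invariant sections.

\begin{prop}\label{bundle}
If $L|_N\cap K$ has constant rank $s$, the assignment
$$
\varphi_x\otimes[\frakd_x]\longmapsto c\,R_x(\Pi_\nabla(\frakd_x)\varphi_x),\qquad \varphi_x\in U_\nabla(L)_x,\ \frakd_x\in\wedge^sE_x,
$$
induces an isomorphism of line bundles
$$
\big(U_\nabla(L)|_N\otimes\det(L|_N\cap K)^*\big)/G\;\cong\;U_{\nabla_{red}}(L_{red}).
$$
\end{prop}

\begin{proof}
By Proposition \ref{linear}, the assignment is a well-defined non-zero map between lines at each point. It is smooth, as one sees by lifting local sections of $\det(L|_N\cap K)^*$ to $\wedge^sE|_N$. Since $G$ acts freely on $N$, both $\varphi_x$ and $\frakd_x$ extend invariantly along the orbit of $x$, and \eqref{pointwise} shows that the assignment takes the same value at all points of the orbit.
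\end{proof}

For a complex Dirac structure, taking first Chern classes recovers \cite[Proposition 4.6]{drummond}:
$$
c_1(U_{\nabla_{red}}(L_{red}))=c_1(U_\nabla(L)|_N/G)+c_1(\det(L|_N\cap K_{\C})^*/G).
$$

\subsection{Symplectic reduction.}
We close with the basic non-transversal example.

\begin{exam}
Let $L$ be the graph of an invariant symplectic form $\omega$ with equivariant moment map $\mu$. Take $\varphi=e^{-\omega}$, $\xi=0$ and $N=\mu^{-1}(0)$, and assume that $G$ acts freely on $N$. Then $B=0$ and $L|_N\cap K=\{u_M+i_{u_M}\omega\,|\,u\in\frakg\}$, so $s=r$.

Since $j^*\varphi=q^*e^{-\omega_{red}}$ is basic, each of the $r$ vertical directions needed for a non-zero fibre integral has to be supplied by a Clifford factor. The components $\theta_1,\dots,\theta_r$ of the connection, extended by zero on an invariant complement to $TN$, supply them and span a complement $D$. Their wedge product $\frakd$ is invariant because $\det \mathrm{Ad}_g=1$, and
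$$
\varphi_{red}=q_*(\theta_1\wedge\dots\wedge\theta_r\wedge q^*e^{-\omega_{red}})=c\,e^{-\omega_{red}}.
$$
\end{exam}

\end{document}
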